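\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\hh}{\widehat h}
\newcommand{\hG}{\widehat\Gamma}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Thin films with surfactant in two dimensions]{Existence of global weak solutions \\ to the thin-film system with insoluble surfactant \\ in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions are constructed for the lubrication model of a viscous film that carries an insoluble surfactant over a two-dimensional substrate. The model couples a degenerate fourth-order equation for the film height to a second-order equation for the surfactant concentration through cross diffusion. No repulsive intermolecular potential is added, the data may be large, and the substrate may be partly dry. With Navier slip, all nonnegative data of finite energy are admissible. Without slip, all such data with a continuous height are admissible, and the wetted region of the constructed solution does not change in time. The proof rests on a weighted entropy. This entropy need not decrease, but its production by the Marangoni stress can be estimated by the dissipation of the free energy.
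\end{abstract}

\maketitle

\section{Introduction}

Surfactants collect at a free liquid surface and lower its tension. When they are spread unevenly over a thin film, the resulting Marangoni stress sets the liquid in motion, and the flow redistributes the surfactant. This mechanism acts in the liquid lining of the lung, in the tear film, and in coating processes \cite{CrMa09}. We study its standard lubrication model \cite{GaGr90,JeGr92} in the physical dimension. The film height $h(t,x)\ge0$ and the surface concentration $\Gamma(t,x)\ge 0$ satisfy
\begin{align}
  \pa_t h+\diver j&=0, & j&=M_3(h)\na\Delta h+M_2(h)\na\sigma(\Gamma), \label{m1}\\
  \pa_t\Gamma+\diver(\Gamma v)&=\kappa\Delta\Gamma, & v&=M_2(h)\na\Delta h+M_1(h)\na\sigma(\Gamma) \label{m2}
\end{align}
for $t>0$ in a bounded domain $\Omega\subset\R^2$. Here $j$ is the volume flux, $v$ is the surface velocity, and $\kappa>0$ is the surface diffusivity. The surface tension $\sigma$ is a decreasing function, the usual choice being $\sigma(\Gamma)=1-\Gamma$. The mobilities are
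\begin{equation}\label{1.M}
  M_1(h)=h+\beta,\quad M_2(h)=\frac{h^2}{2}+\beta h,\quad M_3(h)=\frac{h^3}{3}+\beta h^2,
\end{equation}
where $\beta\ge0$ is the Navier slip length. The value $\beta=0$ corresponds to the no-slip condition. We prescribe
\begin{align}
  h(0)=h_0,\quad\Gamma(0)=\Gamma_0&\quad\mbox{in }\Omega, \label{ic}\\
  \na h\cdot\nu=j\cdot\nu=(\Gamma v-\kappa\na\Gamma)\cdot\nu=0&\quad\mbox{on }\pa\Omega,\ t>0. \label{bc}
\end{align}
The system has a full mobility matrix, degenerates at $h=0$, and contains third derivatives of $h$ in both fluxes. We show that it has global weak solutions for large data.

\subsection{State of the art}

For constant $\Gamma$, equation \eqref{m1} is the thin-film equation. Its weak solution theory in one dimension goes back to \cite{BeFr90}, and the family of power-type entropies was found in \cite{BBD95,BePu96}. These entropies were carried over to two and three dimensions in \cite{DGG98}, localized in \cite{BDGG98}, and used for droplets with Navier slip in \cite{Gru04}. For the cubic mobility, they contain a negative power of the height, so their global form excludes dry regions. In this case contact lines are not expected to move \cite{HuSc71}; see \cite{DeFi19,KnVe25} for the corresponding conjectures.

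Global weak solutions to the coupled system are known in one space dimension. They were obtained by Garcke and Wieland \cite{GaWi06}, by Barrett, Garcke, and N\"urnberg \cite{BGN03} through a finite-element scheme, and under other hypotheses in \cite{ChTa13,EHLW12}. A two-layer version is treated in \cite{Bru17}, and solutions near flat states are studied in \cite{Bru20,BrGr20}. The large-data proofs use the embedding of $H^1$ into the H\"older continuous functions. It makes the set $\{h>0\}$ open and allows one to identify the third derivative there. This embedding fails in two dimensions.

The closest result for $\Omega\subset\R^2$ is due to Barrett and N\"urnberg \cite{BaNu04}. They take $\sigma=1-\Gamma$, $\kappa>0$, and a positive initial height, and they add a repulsive van der Waals pressure of order $h^{-k}$ with $k\ge7$. Then the energy itself controls negative powers of $h$. To our knowledge, global existence for large data in two dimensions without such a term has remained open, even for smooth positive data. We settle this question and also allow for dry regions.

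\subsection{Key ideas}

Let $g$ be defined by $g''(s)=-\sigma'(s)/s$ and $g(1)=g'(1)=0$. The free energy
$$
  E(h,\Gamma)=\int_\Omega\bigg(\frac12|\na h|^2+g(\Gamma)\bigg)dx
$$
formally satisfies
\begin{equation}\label{1.ei}
  \frac{dE}{dt}+\int_\Omega\big(D(h,\na\Delta h,\na\sigma(\Gamma))+\kappa|\na\Lambda(\Gamma)|^2\big)dx=0,
\end{equation}
where $\Lambda(s)=\int_0^s\sqrt{g''(r)}dr$ and
\begin{align}\label{1.D}
  D(h,q,z)&=M_3(h)|q|^2+2M_2(h)q\cdot z+M_1(h)|z|^2\\
  &=\frac{h^3}{12}|q|^2+h\Big|z+\frac h2q\Big|^2+\beta|z+hq|^2. \nonumber
\end{align}
This gives no evident bound for the second derivatives of $h$.

We borrow the strategy of J\"ungel and Li \cite{JuLi24}, who analyzed a Cahn--Hilliard cross-diffusion system for lymphangiogenesis. They use the entropy of the scalar fourth-order equation, although the coupling destroys its monotonicity, and they estimate the coupling terms by means of the energy inequality. Their entropy would correspond to $G''=1/M_3$. For \eqref{m1}, this choice produces a term of size $h^{-1}|\na h||\na\sigma(\Gamma)|$, which we cannot control. We take instead
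$$
  G''(h)=\frac{h^\alpha}{M_3(h)},\qquad \frac23\le\alpha<1.
$$
Since $\alpha<1$, an identity of \cite{DGG98} shows that capillarity dissipates $h^\alpha|D^2h|^2+h^{\alpha-2}|\na h|^4$. The Marangoni term is bounded by a multiple of
$$
  h^{\alpha-1}|\na h||\na\sigma(\Gamma)|\le\eps h^{\alpha-2}|\na h|^4+C_\eps h^{\alpha-2/3}|\na\sigma(\Gamma)|^{4/3}.
$$
Since $\alpha\ge2/3$, the last weight is not singular. The surface diffusion in \eqref{1.ei} bounds $\na\sqrt\Gamma$ in $L^2$, and in two dimensions this yields precisely $\na\sigma(\Gamma)\in L^{4/3}$. Hence the entropy stays bounded on finite time intervals.

Three further points need attention. First, the flux $\Gamma v$ is only borderline integrable. We combine a logarithmic gain in Ladyzhenskaya's inequality with Trudinger's inequality to rule out concentrations. Second, if $\beta=0$, the entropy is infinite on dry regions. We localize it to the initially wet set, estimate the commutator by the energy dissipation, and slow down the approximate flow near the dry set. Third, if $\beta>0$, the dissipation controls the sum $\na\sigma(\Gamma)+h\na\Delta h$ but not its two parts in $L^2$. We have to show that no capillary force survives on the dry set in the limit.

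\subsection{Main result}

We impose the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^2$ is a bounded domain with smooth boundary, $\kappa>0$, $\beta\ge0$, and $\sigma\in C^1([0,\infty))$ satisfies $0<\sigma_0\le-\sigma'\le\sigma_1$ for some constants $\sigma_0$, $\sigma_1$.
\item[(A2)] $h_0,\Gamma_0\ge0$, $h_0\in H^1(\Omega)$, and $\Gamma_0\log\Gamma_0\in L^1(\Omega)$.
\item[(A3)] If $\beta=0$, there are a relatively open set $\omega\subset\overline\Omega$ and $\alpha\in[2/3,1)$ such that $h_0=0$ a.e.\ in $\Omega\setminus\omega$ and $h_0^{\alpha-1}$ is integrable on compact subsets of $\omega$.
\end{itemize}
If $\beta>0$, we set $\omega=\overline\Omega$ and $\alpha=2/3$. Assumption (A2) means that $E_0:=E(h_0,\Gamma_0)$ is finite. Assumption (A3) holds for every $h_0\in C(\overline\Omega)$, with $\omega=\{h_0>0\}$. It also holds if $h_0^{-\eps}\in L^1(\Omega)$ for some $\eps>0$, with $\omega=\overline\Omega$.

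Let $\mathcal C$ be the set of all $\zeta\in C^\infty(\overline\Omega)$ with $0\le\zeta\le1$ and compact support in $\omega$. We write $\Omega_T=(0,T)\times\Omega$ and $\gamma=1+\alpha/2$.

\begin{definition}[Weak solution]\label{def}
A pair of nonnegative functions $(h,\Gamma)$ is a {\em weak solution} to \eqref{m1}--\eqref{bc} on $[0,T]$ if the following holds.

{\rm (i)} We have $h=0$ a.e.\ in $(0,T)\times(\Omega\setminus\omega)$ and, for all $\zeta\in\mathcal C$,
\begin{align*}
  &h\in L^\infty(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega)),\\
  &\zeta h^\gamma\in L^2(0,T;H^2(\Omega)),\quad \zeta h^{\gamma/2}\in L^4(0,T;W^{1,4}(\Omega)),\quad \zeta\na h^\gamma\cdot\nu=0\mbox{ on }\pa\Omega,\\
  &\Gamma\log\Gamma\in L^\infty(0,T;L^1(\Omega)),\quad \sqrt\Gamma\in L^2(0,T;H^1(\Omega)).
\end{align*}
On $\{h>0\}$, we define $\Delta h$ by the chain rule,
\begin{equation}\label{1.lap}
  \Delta h=\gamma^{-1}h^{1-\gamma}\Delta h^\gamma-(\gamma-1)h^{-1}|\na h|^2.
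\end{equation}

{\rm (ii)} There is a measurable vector field $q$ with $h^{3/2}q\in L^2(\Omega_T)$ and $q=0$ on $\{h=0\}$ that equals $\na\Delta h$ on $\{h>0\}$ in the sense that
\begin{equation}\label{1.q}
  \int_{\Omega_T}\varphi(h)q\cdot\Psi\,dxdt=-\int_{\Omega_T}\Delta h\diver\big(\varphi(h)\Psi\big)dxdt.
\end{equation}
Here $\varphi\in C_c^\infty((0,\infty))$ is arbitrary, and $\Psi$ is any smooth vector field with compact support in $[0,T]\times\omega$ and $\Psi\cdot\nu=0$ on $\pa\Omega$.

{\rm (iii)} With $j=M_3(h)q+M_2(h)\na\sigma(\Gamma)$ and $v=M_2(h)q+M_1(h)\na\sigma(\Gamma)$, the fluxes $j$ and $\Gamma v$ belong to $L^1(\Omega_T)$, and
\begin{align*}
  \int_{\Omega_T}\big(h\pa_t\psi+j\cdot\na\psi\big)dxdt+\int_\Omega h_0\psi(0)dx&=0,\\
  \int_{\Omega_T}\big(\Gamma\pa_t\psi+(\Gamma v-\kappa\na\Gamma)\cdot\na\psi\big)dxdt+\int_\Omega\Gamma_0\psi(0)dx&=0
\end{align*}
for all $\psi\in C^\infty([0,T]\times\overline\Omega)$ with $\psi(T)=0$.
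\end{definition}

The flux is thus prescribed on the positivity set, as in \cite{BeFr90}, while the third derivative is understood weakly, in the spirit of \cite{ElGa96,JuLi24}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3)} and let $T>0$. Then \eqref{m1}--\eqref{bc} has a weak solution on $[0,T]$ that satisfies, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{1.ein}
  E(h(t),\Gamma(t))+\int_0^t\int_\Omega\big(D(h,q,\na\sigma(\Gamma))+\kappa|\na\Lambda(\Gamma)|^2\big)dxds\le E_0.
\end{equation}
If $\beta=0$, then $\sup_{0\le t\le T}\int_\Omega\zeta^4h(t)^{\alpha-1}dx<\infty$ for all $\zeta\in\mathcal C$. In particular, $\{h(t)>0\}$ and $\{h_0>0\}$ agree up to a null set for every $t\in[0,T]$.
\end{theorem}

If $\Gamma_0=0$, then $\Gamma=0$ by conservation of mass. So the theorem also gives weak solutions to the two-dimensional no-slip thin-film equation for continuous droplets of finite energy. The statement on the wetted region concerns the solution that we construct, not every weak solution. We do not treat the case $\kappa=0$, nor equations of state for which $\sigma'$ tends to zero or is unbounded, and we make no claim about uniqueness.

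The proof has two approximation levels. A parameter $\delta$ truncates the coefficients and removes the degeneracy, while nonnegativity of the height is enforced by an obstacle. The resulting problem is solved by time discretization with step $\tau$. Section \ref{sec.form} explains the estimates for smooth solutions and proves the functional inequality behind them. Section \ref{sec.app} contains the construction for fixed $\delta$, and Section \ref{sec.lim} the limit $\delta\to0$.

\section{Formal estimates}\label{sec.form}

The two propositions of this section assume smooth positive solutions and serve as a guide. Only Lemma \ref{lem.coer} enters the proof of Theorem \ref{main}.

\begin{proposition}[Energy equality]
Smooth positive solutions to \eqref{m1}--\eqref{bc} satisfy \eqref{1.ei}.
\end{proposition}

\begin{proof}
Since $\Gamma\na g'(\Gamma)=-\na\sigma(\Gamma)$, integration by parts gives
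$$
  \frac{dE}{dt}=-\int_\Omega\big(\na\Delta h\cdot j+\na\sigma(\Gamma)\cdot v+\kappa g''(\Gamma)|\na\Gamma|^2\big)dx.
$$
The first two terms add up to $D(h,\na\Delta h,\na\sigma(\Gamma))$.
\end{proof}

The next inequality is a localized form of the identity of Dal Passo, Garcke, and Gr\"un \cite{DGG98}; see also \cite{BDGG98}. We include the proof.

\begin{lemma}[Coercivity]\label{lem.coer}
Let $0<\alpha<1$ and $\zeta\in C^\infty(\overline\Omega)$ with $0\le\zeta\le1$. There are $c,C>0$ such that all $H\in H^2(\Omega)$ with $\min H>0$ and $\na H\cdot\nu=0$ on $\pa\Omega$ satisfy
$$
  \int_\Omega\Delta H\diver(\zeta^4H^\alpha\na H)dx\ge c\int_\Omega\zeta^4\big(H^\alpha|D^2H|^2+H^{\alpha-2}|\na H|^4\big)dx-C\int_\Omega H^{\alpha+2}dx.
$$
\end{lemma}

\begin{proof}
The Neumann heat semigroup approximates $H$ in $H^2(\Omega)\subset L^\infty(\Omega)\cap W^{1,4}(\Omega)$ and preserves the lower bound. So we may assume that $H$ is smooth. Put $\eta=\zeta^4$, $\phi=\phi(H)=H^\alpha$, $F=D^2H\na H-\Delta H\na H$, and
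$$
  X=\int_\Omega\eta\phi'|\na H|^2\Delta H\,dx,\qquad Y=\int_\Omega\eta\phi'\na H\cdot D^2H\na H\,dx.
$$
Note that $\diver F=|D^2H|^2-(\Delta H)^2$. The divergence theorem for $\eta\phi'|\na H|^2\na H$ and for $\eta\phi F$ yields
\begin{align*}
  X+2Y&=-\int_\Omega\eta\phi''|\na H|^4dx-\int_\Omega\phi'|\na H|^2\na H\cdot\na\eta\,dx,\\
  X-Y&=\int_\Omega\eta\phi\big(|D^2H|^2-(\Delta H)^2\big)dx+\int_\Omega\phi F\cdot\na\eta\,dx-\int_{\pa\Omega}\eta\phi F\cdot\nu\,dS.
\end{align*}
The left-hand side of the claim is $X+\int_\Omega(\eta\phi(\Delta H)^2+\phi\Delta H\na H\cdot\na\eta)dx$. After eliminating $Y$, it becomes
$$
  \frac13\int_\Omega\eta\big(H^\alpha(\Delta H)^2+2H^\alpha|D^2H|^2+\alpha(1-\alpha)H^{\alpha-2}|\na H|^4\big)dx+\mathcal R,
$$
where $\mathcal R$ collects the boundary integral and the terms with $\na\eta$.

Differentiating $\na H\cdot\nu=0$ along $\pa\Omega$ shows that $|F\cdot\nu|\le C|\na H|^2$ there. If $N$ is a smooth extension of $\nu$, then $\int_{\pa\Omega}\eta\phi|\na H|^2dS=\int_\Omega\diver(\eta\phi|\na H|^2N)dx$. With
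$$
  a=\zeta^2H^{\alpha/2}|D^2H|,\quad b=\zeta H^{(\alpha-2)/4}|\na H|,\quad e=H^{(\alpha+2)/4},
$$
it follows that $|\mathcal R|\le C\int_\Omega(abe+b^3e+b^2e^2)dx$. Young's inequality bounds this by $\int_\Omega(\eps a^2+\eps b^4+C_\eps e^4)dx$ for any $\eps>0$, and the claim follows.
\end{proof}

\begin{proposition}[Entropy inequality]
Let $2/3\le\alpha<1$ and $G''(h)=h^\alpha/M_3(h)$. Smooth positive solutions to \eqref{m1}--\eqref{bc} satisfy
\begin{align*}
  \frac{d}{dt}\int_\Omega G(h)dx&+c\int_\Omega\big(h^\alpha|D^2h|^2+h^{\alpha-2}|\na h|^4\big)dx\\
  &\le C\int_\Omega\big(1+h^{\alpha+2}+|\na\sigma(\Gamma)|^{4/3}+h|\na\sigma(\Gamma)|^2\big)dx.
\end{align*}
\end{proposition}

\begin{proof}
We have
$$
  \frac{d}{dt}\int_\Omega G(h)dx=-\int_\Omega\Delta h\diver(h^\alpha\na h)dx+\int_\Omega h^\alpha\frac{M_2(h)}{M_3(h)}\na h\cdot\na\sigma(\Gamma)dx.
$$
Apply Lemma \ref{lem.coer} with $\zeta=1$ to the first term. In the second one, use $M_2/M_3\le3/(2h)$ and Young's inequality. This leaves $h^{\alpha-2/3}|\na\sigma(\Gamma)|^{4/3}$, which is at most $|\na\sigma(\Gamma)|^{4/3}$ for $h\le1$ and at most $1+h|\na\sigma(\Gamma)|^2$ for $h>1$.
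\end{proof}

\section{Approximate solutions}\label{sec.app}

Fix $0<\delta<1/4$ and extend $\sigma$ affinely to a $C^1$ function on $\R$. We use the truncations
$$
  \hh=\min\{\max\{h,0\},1/\delta\},\qquad \hG=\lambda_\delta(\Gamma):=\min\{\max\{\Gamma,\delta\},1/\delta\};
$$
a truncation of the second kind also appears in \cite{BGN03}. Define
$$
  m_\delta(h)=M_3(\hh)+M_3(\delta),\qquad g_\delta''=-\frac{\sigma'}{\lambda_\delta},\quad g_\delta(1)=g_\delta'(1)=0,
$$
and let $E_\delta$ be the energy with $g_\delta$ in place of $g$. With the compact set $Z=\overline\Omega\setminus\omega$, we put
$$
  \theta_\delta(x)=\begin{cases}\delta^4&\mbox{if }\dist(x,Z)<\delta,\\ 1&\mbox{otherwise}.\end{cases}
$$
In particular, $\theta_\delta=1$ if $Z$ is empty, which is the case for $\beta>0$. The approximate problem is
\begin{align}
  \pa_th+\diver j&=0, & j&=\theta_\delta\big(-m_\delta(h)\na p+M_2(\hh)\na\sigma(\Gamma)\big), \label{a1}\\
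  \pa_t\Gamma+\diver(\hG v)&=\kappa\Delta\Gamma, & v&=\theta_\delta\big(-M_2(\hh)\na p+M_1(\hh)\na\sigma(\Gamma)\big), \label{a2}\\
  h&\ge0, & 0&=(p+\Delta h)h, \label{a3}
\end{align}
with the boundary conditions \eqref{bc} (with $\hG v$ in place of $\Gamma v$) and the initial data $h_0+\delta$ and $\lambda_\delta(\Gamma_0)$. Condition \eqref{a3} comes from an obstacle at $h=0$, as in \cite{BlEl91}. We deliberately leave $M_2$ degenerate, so that the reaction force of the obstacle does not act on the surfactant. The approximate dissipation density is
\begin{equation}\label{3.R}
  R=\theta_\delta\big(D(\hh,-\na p,\na\sigma(\Gamma))+M_3(\delta)|\na p|^2\big).
\end{equation}

\begin{proposition}[Existence for fixed $\delta$]\label{prop.app}
There exist
\begin{align*}
  &h\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\quad p\in L^2(0,T;H^1(\Omega)),\\
  &\Gamma\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))
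\end{align*}
with $\pa_th,\pa_t\Gamma\in L^2(0,T;H^1(\Omega)')$, $\na h\cdot\nu=0$ on $\pa\Omega$, and the above initial data, such that \eqref{a1}--\eqref{a2} hold for test functions in $L^2(0,T;H^1(\Omega))$ and \eqref{a3} holds a.e. Moreover, for a.e.\ $t$,
\begin{equation}\label{3.ei}
  E_\delta(h(t),\Gamma(t))+\int_0^t\int_\Omega\big(R+\kappa g_\delta''(\Gamma)|\na\Gamma|^2\big)dxds\le E_0.
\end{equation}
\end{proposition}

The proof takes up the rest of this section.

\subsection{Time discretization}

Set $u=(h,\Gamma)$ and $w=(p,\mu)$ with $\mu=g_\delta'(\Gamma)$. Since $\na\sigma(\Gamma)=-\hG\na\mu$, equations \eqref{a1}--\eqref{a2} read $\pa_tu=\diver(B(u)\na w)$, where
$$
  B(u)=\theta_\delta\begin{pmatrix}m_\delta(h)&\hG M_2(\hh)\\ \hG M_2(\hh)&\hG^2M_1(\hh)\end{pmatrix}+\begin{pmatrix}0&0\\0&\kappa/g_\delta''(\Gamma)\end{pmatrix}.
$$
This symmetric matrix is bounded and continuous in $u$. By \eqref{1.D}, it is bounded below by $\operatorname{diag}(\delta^4M_3(\delta),\kappa\delta/\sigma_1)$, and
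$$
  B(u)\na w:\na w=R+\kappa g_\delta''(\Gamma)|\na\Gamma|^2.
$$
Let $\tau=T/N$ for an integer $N\ge1$, and set
$$
  \xi_\tau(s)=\frac{\min\{s,0\}}{\tau},\qquad E_{\delta,\tau}(u)=E_\delta(u)+\frac1{2\tau}\int_\Omega\min\{h,0\}^2dx.
$$
Starting from $u^0=(h_0+\delta,\lambda_\delta(\Gamma_0))$, we look for $u^k\in H^2(\Omega)\times H^1(\Omega)$ and $w^k\in H^1(\Omega;\R^2)$ with $\na h^k\cdot\nu=0$ such that, for all $\psi\in H^1(\Omega;\R^2)$,
\begin{align}
  &\frac1\tau\int_\Omega(u^k-u^{k-1})\cdot\psi\,dx+\int_\Omega B(u^{k-1})\na w^k:\na\psi\,dx=0, \label{3.d1}\\
  &p^k=-\Delta h^k+\xi_\tau(h^k),\qquad\mu^k=g_\delta'(\Gamma^k). \label{3.d2}
\end{align}

For $f\in L^2(\Omega;\R^2)$ with zero mean, let $Kf\in H^1(\Omega;\R^2)$ be the zero-mean solution to the Neumann problem $-\diver(B(u^{k-1})\na Kf)=f$. Consider the functional
$$
  u\mapsto E_{\delta,\tau}(u)+\frac1{2\tau}\int_\Omega(u-u^{k-1})\cdot K(u-u^{k-1})dx
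$$
on the set of all $u\in H^1(\Omega)\times L^2(\Omega)$ with the same mean as $u^{k-1}$. It is convex, continuous, and coercive, because $g_\delta''$ lies between two positive constants. Let $u^k$ be its minimizer. The Euler--Lagrange equation is \eqref{3.d2} with $w^k=-K(u^k-u^{k-1})/\tau$ plus a constant vector, and this $w^k$ satisfies \eqref{3.d1}. Elliptic regularity gives $h^k\in H^2(\Omega)$ and $\na h^k\cdot\nu=0$. As $(g_\delta')^{-1}$ is Lipschitz continuous, $\Gamma^k\in H^1(\Omega)$.

\subsection{Uniform estimates independent of $\tau$}

The choice $\psi=w^k$ and the convexity of $E_{\delta,\tau}$ yield
\begin{equation}\label{3.dei}
  E_{\delta,\tau}(u^k)+\tau\sum_{i=1}^k\int_\Omega B(u^{i-1})\na w^i:\na w^i\,dx\le E_{\delta,\tau}(u^0)\le E_0.
\end{equation}
The last inequality holds since $g_\delta(\lambda_\delta(\Gamma_0))=g(\lambda_\delta(\Gamma_0))\le g(\Gamma_0)$. Let $u_\tau$, $w_\tau$ be the piecewise constant interpolants. By \eqref{3.dei} and conservation of mass, $h_\tau$ is bounded in $L^\infty(0,T;H^1(\Omega))$, $\Gamma_\tau$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and $\na w_\tau$ is bounded in $L^2(\Omega_T)$. Also $\min\{h_\tau,0\}\to0$ in $L^2(\Omega_T)$. By \eqref{3.d1}, the discrete time derivative of $u_\tau$ is bounded in $L^2(0,T;H^1(\Omega)')$.

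We multiply the first equation in \eqref{3.d2} by $-\Delta h^k$ and use $\xi_\tau'\ge0$ to find that
$$
  \|\Delta h^k\|_{L^2(\Omega)}^2\le\|\na p^k\|_{L^2(\Omega)}\|\na h^k\|_{L^2(\Omega)}.
$$
So $h_\tau$ is bounded in $L^2(0,T;H^2(\Omega))$. Next, we multiply the same equation by $h^k-\bar h$, where $\bar h\ge\delta$ is the mean of $h_0+\delta$. Since $\xi_\tau(h^k)(h^k-\bar h)\ge\bar h|\xi_\tau(h^k)|$, the Poincar\'e inequality gives
$$
  \bar h\bigg|\int_\Omega p^kdx\bigg|\le\bar h\int_\Omega|\xi_\tau(h^k)|dx\le C\|\na p^k\|_{L^2(\Omega)}\|\na h^k\|_{L^2(\Omega)}.
$$
Thus $p_\tau$ is bounded in $L^2(0,T;H^1(\Omega))$.

\subsection{Compactness argument}

By the Aubin--Lions lemma for piecewise constant functions \cite[Theorem 1]{DrJu12}, a subsequence satisfies $h_\tau\to h$ in $L^2(0,T;H^1(\Omega))$ and $\Gamma_\tau\to\Gamma$ in $L^2(\Omega_T)$. We may also assume weak convergence in all the spaces above. The shifted functions $u_\tau(\cdot-\tau)$ have the same limit in $L^2(\Omega_T)$, so $B(u_\tau(\cdot-\tau))\to B(u)$ boundedly and a.e.\ along a further subsequence.

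We can therefore pass to the limit in \eqref{3.d1} and obtain \eqref{a1}--\eqref{a2} together with the initial conditions. Clearly $h\ge0$. The identity $(p_\tau+\Delta h_\tau)\max\{h_\tau,0\}=0$ involves a weakly and a strongly convergent factor, which gives \eqref{a3}. Finally, \eqref{3.ei} follows from \eqref{3.dei} by weak lower semicontinuity. This proves Proposition \ref{prop.app}. \qed

\medskip
We record a consequence of \eqref{a3}. For a.e.\ $t$, every $W\in H^1(\Omega;\R^2)$ with $W\cdot\nu=0$ on $\pa\Omega$ and $\diver W=0$ a.e.\ on $\{h(t)=0\}$ satisfies
\begin{equation}\label{3.key}
  \int_\Omega\na p\cdot Wdx=-\int_\Omega p\diver Wdx=\int_\Omega\Delta h\diver Wdx.
\end{equation}
When checking the condition on $\diver W$, we use that $\na h=0$ and $D^2h=0$ a.e.\ on $\{h(t)=0\}$.

\section{The limit $\delta\to0$}\label{sec.lim}

Let $(h_\delta,\Gamma_\delta,p_\delta)$ be the solution from Proposition \ref{prop.app}, with associated quantities $\hh_\delta$, $\hG_\delta$, $j_\delta$, $v_\delta$, $R_\delta$. Set $H_\delta=h_\delta+\delta$. Constants may depend on $T$ and the data, but not on $\delta$.

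\subsection{Uniform estimates independent of $\delta$}

\begin{lemma}[Energy estimates]\label{lem.en}
It holds that
\begin{align}
  \|h_\delta\|_{L^\infty(0,T;H^1(\Omega))}+\|R_\delta\|_{L^1(\Omega_T)}+\big\|\hG_\delta^{-1/2}\na\Gamma_\delta\big\|_{L^2(\Omega_T)}&\le C, \label{4.1}\\
  \big\|\hG_\delta\log(e+\hG_\delta)\big\|_{L^\infty(0,T;L^1(\Omega))}+|\log\delta|\,\|\Gamma_\delta-\hG_\delta\|_{L^\infty(0,T;L^1(\Omega))}&\le C, \label{4.2}
\end{align}
and, a.e.\ in $\Omega_T$,
\begin{equation}\label{4.3}
  \theta_\delta\big(\hh_\delta^3|\na p_\delta|^2+\hh_\delta|\na\sigma(\Gamma_\delta)|^2\big)\le CR_\delta,\quad
  |j_\delta|^2\le\theta_\delta m_\delta(h_\delta)R_\delta,\quad |v_\delta|^2\le M_1(\hh_\delta)R_\delta.
\end{equation}
\end{lemma}

\begin{proof}
The function $g_\delta$ is convex, equals $g$ on $[\delta,1/\delta]$, and has slope at least $\sigma_0|\log\delta|$ in absolute value at both endpoints. Hence
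\begin{equation}\label{4.g}
  g_\delta(s)\ge g(\lambda_\delta(s))+\sigma_0|\log\delta|\,|s-\lambda_\delta(s)|\quad\mbox{for }s\in\R.
\end{equation}
Since $g(s)\ge\sigma_0(s\log s-s+1)$, bounds \eqref{4.1}--\eqref{4.2} follow from \eqref{3.ei} and conservation of mass. The first inequality in \eqref{4.3} follows from \eqref{1.D}. The other two are the Cauchy--Schwarz inequality for the nonnegative quadratic form \eqref{3.R}.
\end{proof}

In particular, $h_\delta$ is bounded in $L^\infty(0,T;L^r(\Omega))$ for all $r<\infty$. By Trudinger's inequality \cite{Tru67}, there is $c_0>0$ such that
\begin{equation}\label{4.tru}
  \sup_{0<t<T}\int_\Omega\exp(4c_0h_\delta^2)dx\le C.
\end{equation}

\begin{lemma}[Estimates for the surfactant]\label{lem.G}
We have $\|\na\Gamma_\delta\|_{L^{4/3}(\Omega_T)}\le C$, and the family $\hG_\delta^2(1+h_\delta)$ is bounded and uniformly integrable in $L^1(\Omega_T)$.
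\end{lemma}

\begin{proof}
By Lemma \ref{lem.en}, $f=\hG_\delta^{1/2}$ is bounded in $L^2(0,T;H^1(\Omega))$. For an integer $k\ge1$, let $f_k=(f-2^{k/2})_+$. Estimate \eqref{4.2} gives $\|f_k\|_{L^\infty(0,T;L^2(\Omega))}^2\le C/k$. Since $f\le2f_k$ on $\{\hG_\delta>2^{k+2}\}$, Ladyzhenskaya's inequality implies that
$$
  \int_{\{\hG_\delta>2^{k+2}\}}\hG_\delta^2\,dxdt\le C\|f_k\|_{L^\infty(0,T;L^2(\Omega))}^2\|f_k\|_{L^2(0,T;H^1(\Omega))}^2\le\frac Ck.
$$
We multiply by $k^{-1/4}$ and sum over $k$:
\begin{equation}\label{4.log}
  \int_{\Omega_T}\hG_\delta^2\log^{3/4}(e+\hG_\delta)dxdt\le C.
\end{equation}
The gradient bound now follows from $|\na\Gamma_\delta|^{4/3}\le|\na\Gamma_\delta|^2/\hG_\delta+\hG_\delta^2$. Distinguishing whether or not $\hG_\delta\le\exp(c_0h_\delta^2)$, we find that
$$
  \hG_\delta^2(1+h_\delta)\le C\exp(3c_0h_\delta^2)+C\hG_\delta^2\log^{1/2}(e+\hG_\delta).
$$
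Both terms are bounded in $L^1(\Omega_T)$ and uniformly integrable, by \eqref{4.tru} and \eqref{4.log}.
\end{proof}

The following lemma is the central estimate.

\begin{lemma}[Local entropy inequality]\label{lem.ent}
Let $\zeta\in\mathcal C$ and $\delta<\dist(\operatorname{supp}\zeta,Z)$. Then
\begin{equation}\label{4.ent}
  \int_{\Omega_T}\zeta^4\big(H_\delta^\alpha|D^2h_\delta|^2+H_\delta^{\alpha-2}|\na h_\delta|^4\big)dxdt\le C(\zeta).
\end{equation}
If $\beta=0$, then also $\int_\Omega\zeta^4H_\delta(t)^{\alpha-1}dx\le C(\zeta)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We drop the index $\delta$ on the unknowns and note that $\theta_\delta=1$ on the support of $\zeta$. Define $G_\delta\ge0$ on $[0,\infty)$ by
$$
  G_\delta''(s)=\frac{(s+\delta)^\alpha}{m_\delta(s)},\qquad G_\delta(1)=G_\delta'(1)=0.
$$
We first collect its properties. The function $m_\delta$ is nondecreasing, and $m_\delta(h)\ge M_3(\hh+\delta)/4$. Together with $sM_2(s)\le\frac32M_3(s)$, this gives
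\begin{equation}\label{4.ratio}
  \frac{M_2(\hh)}{m_\delta(h)}\le\frac{6}{\hh+\delta}.
\end{equation}
For $s\le1$, we have
\begin{align*}
  \sqrt{m_\delta(s)}\,|G_\delta'(s)|&\le\int_s^1\frac{(r+\delta)^\alpha}{\sqrt{m_\delta(r)}}dr\le C\int_0^1(r+\delta)^{\alpha-3/2}dr\le C,\\
  G_\delta(s)&\le4\int_s^1\frac{(r+\delta)^{\alpha+1}}{M_3(r+\delta)}dr\le\begin{cases}Cs^{\alpha-1}&\mbox{if }\beta=0,\\ C&\mbox{if }\beta>0.\end{cases}
\end{align*}
For $s>1$, we have $G_\delta''(s)\le Cs$. Therefore, using (A3),
\begin{equation}\label{4.Gb}
  \sqrt{m_\delta(h)}\,|G_\delta'(h)|\le C(1+h^4),\qquad\int_\Omega\zeta^4G_\delta(h_0+\delta)dx\le C(\zeta).
\end{equation}

For fixed $\delta$, Ladyzhenskaya's inequality gives $\na h\in L^4(\Omega_T)$. So $\zeta^4G_\delta'(h)$ belongs to $L^2(0,T;H^1(\Omega))$ and is an admissible test function in \eqref{a1}. The chain rule in time is standard if $G_\delta''$ is replaced by $\min\{G_\delta'',L\}$, and it persists as $L\to\infty$ by dominated convergence. We obtain
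\begin{align*}
  \int_\Omega\zeta^4&\big(G_\delta(h(t))-G_\delta(h_0+\delta)\big)dx=-\int_0^t\int_\Omega\zeta^4H^\alpha\na h\cdot\na p\,dxds\\
  &+\int_0^t\int_\Omega\zeta^4H^\alpha\frac{M_2(\hh)}{m_\delta(h)}\na h\cdot\na\sigma(\Gamma)dxds+\int_0^t\int_\Omega G_\delta'(h)j\cdot\na\zeta^4dxds\\
  &=:I_1+I_2+I_3.
\end{align*}
Put $a=\zeta^2H^{\alpha/2}|D^2h|$ and $b=\zeta H^{(\alpha-2)/4}|\na h|$. The field $W=\zeta^4H^\alpha\na h$ is admissible in \eqref{3.key}. Hence Lemma \ref{lem.coer} yields
$$
  I_1\le-c\int_0^t\int_\Omega(a^2+b^4)dxds+C(\zeta).
$$

For $I_2$, we use \eqref{4.ratio}. On $\{h\le1\}$, the integrand is bounded by
$$
  6bH^{(3\alpha-2)/4}|\na\sigma(\Gamma)|\le Cb|\na\Gamma|,
$$
because $\alpha\ge2/3$. On $\{h>1\}$, we have $\zeta|\na\sigma(\Gamma)|\le C\sqrt R$ by \eqref{4.3}, so the integrand is bounded by $CbH^{(3\alpha+2)/4}\sqrt R$. Young's inequality and Lemmas \ref{lem.en} and \ref{lem.G} show that
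\begin{align*}
  I_2&\le\frac c2\int_0^t\int_\Omega b^4dxds+C(\zeta)\int_{\Omega_T}\big(|\na\Gamma|^{4/3}+H^{3\alpha+2}+R\big)dxdt\\
  &\le\frac c2\int_0^t\int_\Omega b^4dxds+C(\zeta).
\end{align*}
The commutator is controlled by the energy dissipation alone. Indeed, \eqref{4.3} and \eqref{4.Gb} give
$$
  |I_3|\le C(\zeta)\int_{\Omega_T}(1+h^4)\sqrt R\,dxdt\le C(\zeta).
$$
These estimates prove \eqref{4.ent} and bound $\int_\Omega\zeta^4G_\delta(h(t))dx$ for all $t$.

Finally, let $\beta=0$. Then $m_\delta(r)\le(r+\delta)^3/3$ for $r\le1$. If $s+\delta\le1/4$, we restrict the integral in $G_\delta(s)=\int_s^1(r-s)G_\delta''(r)dr$ to $s+\delta<r-s<2(s+\delta)$ and find that $G_\delta(s)\ge c(s+\delta)^{\alpha-1}$. This proves the last claim.
\end{proof}

\subsection{Compactness argument}

All limits below are taken along a subsequence $\delta\to0$, which we do not relabel.

\subsubsection*{Step 1: Convergence of $(h_\delta)$}
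By \eqref{4.3}, $j_\delta$ is bounded in $L^2(0,T;L^{4/3}(\Omega))$. Hence $\pa_th_\delta$ is bounded in $L^2(0,T;W^{1,4}(\Omega)')$. The Aubin--Lions lemma \cite[Corollary 4]{Sim87} provides a nonnegative function $h\in L^\infty(0,T;H^1(\Omega))$ such that
$$
  h_\delta\to h\quad\mbox{in }C([0,T];L^r(\Omega))\mbox{ for all }r<\infty\mbox{ and a.e.\ in }\Omega_T.
$$

If $Z$ is not empty, we test \eqref{a1} with $\chi_\delta=(1-\dist(\cdot,Z)/\delta)_+$. We have $|\na\chi_\delta|\le1/\delta$, and $\theta_\delta=\delta^4$ a.e.\ where $\na\chi_\delta\ne0$. So \eqref{4.3} gives
$$
  \int_Zh_\delta(t)dx\le\int_\Omega\chi_\delta(h_0+\delta)dx+C\delta\to\int_Zh_0\,dx=0.
$$
Thus $h(t)=0$ a.e.\ in $Z$ for all $t$. Since $\theta_\delta\to1$ pointwise in $\omega$, it follows that
\begin{equation}\label{4.pow}
  \sqrt{\theta_\delta}\,\hh_\delta^{s}\to h^s\quad\mbox{a.e.\ and in }L^r(\Omega_T)\mbox{ for all }s>0,\ r<\infty.
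\end{equation}
For $\beta=0$, Lemma \ref{lem.ent} and Fatou's lemma bound $\int_\Omega\zeta^4h(t)^{\alpha-1}dx$. This proves the assertions of Theorem \ref{main} on the wetted region.

Next, observe that
$$
  |\na H_\delta^{\gamma/2}|^4\le CH_\delta^{\alpha-2}|\na h_\delta|^4,\qquad|D^2H_\delta^\gamma|^2\le C\big(H_\delta^\alpha|D^2h_\delta|^2+H_\delta^{\alpha-2}|\na h_\delta|^4\big).
$$
Given $\zeta\in\mathcal C$, we apply \eqref{4.ent} with a cutoff that equals one on $\operatorname{supp}\zeta$. Then $\zeta H_\delta^{\gamma/2}$ is bounded in $L^4(0,T;W^{1,4}(\Omega))$ and $\zeta H_\delta^\gamma$ is bounded in $L^2(0,T;H^2(\Omega))$. By weak convergence, $h$ has the regularity and satisfies the boundary condition stated in Definition \ref{def}(i). By interpolation, $\zeta H_\delta^\gamma\to\zeta h^\gamma$ strongly in $L^2(0,T;H^1(\Omega))$. After a diagonal argument, we conclude that
\begin{equation}\label{4.grad}
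  \na h_\delta\to\na h\quad\mbox{a.e.\ in }\{h>0\}.
\end{equation}

\subsubsection*{Step 2: Convergence of $(\Gamma_\delta)$}
By \eqref{4.2}, \eqref{4.3}, and Lemma \ref{lem.G}, $\Gamma_\delta$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$ and $\hG_\delta v_\delta$ is bounded in $L^1(\Omega_T)$. So $\pa_t\Gamma_\delta$ is bounded in $L^1(0,T;H^3(\Omega)')$. By \cite[Corollary 4]{Sim87} again, $\Gamma_\delta\to\Gamma$ in $L^{4/3}(\Omega_T)$ and a.e. Consequently,
\begin{equation}\label{4.sig}
  \na\Gamma_\delta\rightharpoonup\na\Gamma,\qquad\na\sigma(\Gamma_\delta)\rightharpoonup\na\sigma(\Gamma)\quad\mbox{weakly in }L^{4/3}(\Omega_T).
\end{equation}
Estimate \eqref{4.2} shows that $\hG_\delta\to\Gamma$ a.e., so $\Gamma\ge0$. The regularity of $\Gamma$ in Definition \ref{def}(i) follows from Lemma \ref{lem.en}. Vitali's theorem and Lemma \ref{lem.G} yield
\begin{equation}\label{4.Gs}
  \hG_\delta\to\Gamma,\qquad\hG_\delta(\theta_\delta\hh_\delta)^{1/2}\to\Gamma h^{1/2}\quad\mbox{strongly in }L^2(\Omega_T).
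\end{equation}

\subsubsection*{Step 3: Identification of $q$}
By \eqref{4.3}, the fields
$$
  J_\delta=-\sqrt{\theta_\delta}\,\hh_\delta^{3/2}\na p_\delta,\qquad S_\delta=(\theta_\delta\hh_\delta)^{1/2}\na\sigma(\Gamma_\delta)
$$
converge weakly in $L^2(\Omega_T)$ to some $J$ and $S$. We infer from \eqref{4.pow} and \eqref{4.sig} that $S=h^{1/2}\na\sigma(\Gamma)$. Define $q=h^{-3/2}J$ on $\{h>0\}$ and $q=0$ elsewhere.

Let $\varphi$ and $\Psi$ be as in Definition \ref{def}(ii). For small $\delta$, we have $\theta_\delta=1$ on the support of $\Psi$ and $\hh_\delta=h_\delta$ wherever $\varphi(h_\delta)\ne0$. Identity \eqref{3.key} with $W=\varphi(h_\delta)\Psi$ then reads
$$
  \int_{\Omega_T}\varphi(h_\delta)h_\delta^{-3/2}J_\delta\cdot\Psi\,dxdt=-\int_{\Omega_T}\Delta h_\delta\diver\big(\varphi(h_\delta)\Psi\big)dxdt.
$$
The left-hand side tends to $\int_{\Omega_T}\varphi(h)q\cdot\Psi\,dxdt$. On the right-hand side, $\diver(\varphi(h_\delta)\Psi)$ is bounded in $L^4(\Omega_T)$ by \eqref{4.ent} and converges a.e.\ by \eqref{4.grad}. So it converges strongly in $L^2(\Omega_T)$. Choose $\widetilde\varphi\in C_c^\infty((0,\infty))$ equal to one on $\operatorname{supp}\varphi$, and write
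$$
  \widetilde\varphi(h_\delta)\Delta h_\delta=\gamma^{-1}\widetilde\varphi(h_\delta)H_\delta^{1-\gamma}\Delta H_\delta^\gamma-(\gamma-1)\widetilde\varphi(h_\delta)H_\delta^{-1}|\na h_\delta|^2.
$$
On the support of $\Psi$, the first term is the product of a bounded, a.e.\ convergent factor and a factor that converges weakly in $L^2$. The second term is bounded in $L^2$ and converges a.e. Hence the sum converges weakly in $L^2$ to $\widetilde\varphi(h)\Delta h$, with $\Delta h$ given by \eqref{1.lap}. This proves \eqref{1.q}.

\subsubsection*{Step 4: The slip term}
In this step, $\beta>0$. Then $\theta_\delta=1$, $\alpha=2/3$, and \eqref{4.ent} holds with $\zeta=1$. By \eqref{1.D} and \eqref{4.1},
$$
  U_\delta=\na\sigma(\Gamma_\delta)-\hh_\delta\na p_\delta\rightharpoonup U\quad\mbox{weakly in }L^2(\Omega_T).
$$
We claim that $U=\na\sigma(\Gamma)+hq$. By \eqref{4.sig}, the fields $V_\delta=-\hh_\delta\na p_\delta$ converge weakly in $L^{4/3}(\Omega_T)$ to $V=U-\na\sigma(\Gamma)$. Passing to the limit in $\hh_\delta^{1/2}V_\delta=J_\delta$ gives $V=hq$ on $\{h>0\}$. It remains to show that $V=0$ on $\{h=0\}$.

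Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. For $\delta<\rho<1$, set $f(s)=s\chi(s/\rho)$, and let $\Psi\in C_c^\infty(\Omega_T;\R^2)$. Since $f(0)=0$, the field $W=f(h_\delta)\Psi$ is admissible in \eqref{3.key}. We integrate by parts, using $\Delta h_\delta\na h_\delta=\diver(\na h_\delta\otimes\na h_\delta)-\frac12\na|\na h_\delta|^2$:
\begin{align*}
  \int_{\Omega_T}&\chi(h_\delta/\rho)V_\delta\cdot\Psi\,dxdt=-\int_{\Omega_T}\Delta h_\delta\diver\big(f(h_\delta)\Psi\big)dxdt\\
  &=\int_{\Omega_T}\Big[f(h_\delta)\na h_\delta\cdot\na\diver\Psi+f'(h_\delta)\Big(\na h_\delta\otimes\na h_\delta:\na\Psi+\frac12|\na h_\delta|^2\diver\Psi\Big)\\
  &\qquad\qquad+\frac12f''(h_\delta)|\na h_\delta|^2\na h_\delta\cdot\Psi\Big]dxdt.
\end{align*}
The integrand vanishes where $h_\delta>2\rho$. Moreover, $|f|\le2\rho$, $|f'|\le C$, and $|f''|\le C/\rho$, with $f''$ supported in $[\rho,2\rho]$. Estimate \eqref{4.ent} with $\alpha=2/3$ gives
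$$
  \|\na h_\delta\|_{L^4(\{h_\delta\le2\rho\})}\le C\rho^{1/3}.
$$
By H\"older's inequality, the last integral is at most
$$
  C(\Psi)\big(\rho^{2/3}+\meas\{\rho\le h_\delta\le2\rho\}^{1/4}\big)
$$
in absolute value. We let $\delta\to0$ and use the a.e.\ convergence of $h_\delta$:
$$
  \bigg|\int_{\Omega_T}\chi(h/\rho)V\cdot\Psi\,dxdt\bigg|\le C(\Psi)\big(\rho^{2/3}+\meas\{\rho\le h\le2\rho\}^{1/4}\big).
$$
The right-hand side tends to zero as $\rho\to0$. Hence $\int_{\{h=0\}}V\cdot\Psi\,dxdt=0$ for all $\Psi$, and the claim follows.

\subsubsection*{Step 5: Limit in the equations and in the energy inequality}
In the following formulas, the terms containing $\beta$ are omitted if $\beta=0$. The approximate fluxes are
\begin{align*}
  j_\delta&=\sqrt{\theta_\delta}\,\hh_\delta^{3/2}\Big(\frac13J_\delta+\frac12S_\delta\Big)+\beta\hh_\delta U_\delta-\theta_\delta M_3(\delta)\na p_\delta,\\
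  \hG_\delta v_\delta&=\hG_\delta(\theta_\delta\hh_\delta)^{1/2}\Big(\frac12J_\delta+S_\delta\Big)+\beta\hG_\delta U_\delta.
\end{align*}
The last term of $j_\delta$ is at most $(M_3(\delta)R_\delta)^{1/2}$ in absolute value, so it tends to zero in $L^2(\Omega_T)$. By \eqref{4.pow} and \eqref{4.Gs}, each remaining term is a product of a strongly and a weakly convergent sequence in $L^2(\Omega_T)$. Since $h^{1/2}J=h^2q$ a.e.\ in $\Omega_T$, Steps 3 and 4 give
$$
  j_\delta\rightharpoonup M_3(h)q+M_2(h)\na\sigma(\Gamma),\qquad\hG_\delta v_\delta\rightharpoonup\Gamma\big(M_2(h)q+M_1(h)\na\sigma(\Gamma)\big)
$$
weakly in $L^1(\Omega_T)$. The initial data converge in $L^1(\Omega)$. Together with \eqref{4.sig}, this yields Definition \ref{def}(iii).

It remains to prove \eqref{1.ein}. We have
$$
  R_\delta\ge\frac1{12}|J_\delta|^2+\Big|S_\delta+\frac12J_\delta\Big|^2+\beta|U_\delta|^2,\qquad g_\delta''(\Gamma_\delta)|\na\Gamma_\delta|^2\ge|\na\Lambda(\hG_\delta)|^2,
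$$
and $\Lambda(\hG_\delta)\to\Lambda(\Gamma)$ in $L^2(\Omega_T)$ by \eqref{4.Gs}. The weak limits satisfy
$$
  \frac1{12}|J|^2+\Big|S+\frac12J\Big|^2+\beta|U|^2\ge D(h,q,\na\sigma(\Gamma)),
$$
with equality on $\{h>0\}$. Furthermore, $g_\delta(\Gamma_\delta)\ge g(\hG_\delta)\ge0$ by \eqref{4.g}. Weak lower semicontinuity and Fatou's lemma therefore turn \eqref{3.ei} into \eqref{1.ein} for a.e.\ $t$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
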